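\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hylomorphic solitons of least energy on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A \textit{soliton} is, informally, a lump of a nonlinear field which neither
spreads out nor is destroyed by small perturbations. It is called
\textit{hylomorphic} when it owes its cohesion to a conserved charge $C$: the
lump carries its charge at a lower cost in energy $E$ than a field of small
amplitude could. The $Q$-balls \cite{Coleman} and the stable standing waves of
the nonlinear Schr\"{o}dinger equation \cite{CL} are the basic examples.

Benci and Fortunato \cite{BF10} made this into an abstract theorem for
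functionals invariant under a lattice of translations. If the ratio
$\Lambda=E/|C|$ falls somewhere below its small-field threshold $e_{0}$, then
for some value of the charge the energy has a minimum, and the minimizing
sequences are compact up to translations. The difficulty is to select a charge
for which these sequences do not break into pieces. We know of two ways to do
so in this generality:

\begin{itemize}
\item \textit{Relaxation} \cite{BF10}. One studies the relaxed infimum
$\Lambda_{\sigma}$ of the ratio as a function of the charge $\sigma$, near $0$
and near $\infty$, constructs a cutoff $\sigma^{+}$, and takes the first
minimum point in $(0,\sigma^{+}]$. Three cases are then examined, according to
the charges of the pieces.

\item \textit{Penalization} \cite{BF11a,BF11b,BF12,BF14}. One minimizes an
auxiliary functional such as $\Lambda+\delta E$, with $\delta$ small. The
shortest version known to us is in \cite{BF14}. It uses a lemma on the ratio of
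a sum and two cases, according to the ratios of the pieces. There the splitting
and positivity properties of $E$ are hypotheses, and the threshold is defined
so that a nonzero weak limit exists automatically.
\end{itemize}

Here we give a simpler proof of the theorem of \cite{BF10}. We fix any number
$\lambda$ between $\inf\Lambda$ and $e_{0}$, and we
\begin{equation*}
\text{minimize }E\text{ on the set }\{\Lambda\leq\lambda\}.
\end{equation*}
When a nonzero weak limit is subtracted from a minimizing sequence, the
remainder has too little energy to belong to this set. Hence the weak limit
belongs to it, and so takes up all the energy. No auxiliary functional and no
division into cases is needed. The same problem gives the eigenvalue equation
without any nondegeneracy of $C^{\prime}$, and, by varying $\lambda$, the
companion theorem of \cite{BF10} on large charges.

We keep two elementary tools from \cite{BF10}, and prove them again: a
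splitting lemma of Brezis--Lieb type \cite{BL83}, and the choice of a good
lattice cell. We also derive from the hypotheses the positivity properties of
$E$, which are used tacitly in \cite{BF10}. The principle that a minimal object
cannot split is well known in other settings (see e.g.\ \cite{TVZ}).
Minimization over the nonzero fields satisfying an inequality was used by
Brezis and Lieb \cite{BL84} for elliptic systems in the plane. For the
Schr\"{o}dinger equation our problem is akin to the threshold mass problem (see
\cite{JL}), and to the minimization of the mass under inequality constraints
recently carried out for radial functions by Bellazzini and Majer \cite{BM}.

Section \ref{HS} recalls the notion of hylomorphic soliton. Section \ref{AR}
contains the hypotheses, the theorems and their proofs, which rely on none of
the papers quoted above. Section \ref{EQ} comments on the field equations.

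\section{Hylomorphic solitons\label{HS}}

Let $X$ be a real Hilbert space of fields on $\mathbb{R}^{N}$, and let
$\gamma_{t}:X\rightarrow X$, $t\in\mathbb{R}$, be a flow which conserves two
functionals, the energy $E$ and the charge $C$. For $\sigma>0$ put
\begin{equation*}
\mathfrak{M}_{\sigma}=\{u\in X:|C(u)|=\sigma\},\qquad
\Gamma_{\sigma}=\{u\in\mathfrak{M}_{\sigma}:E(u)=\inf_{\mathfrak{M}_{\sigma}}E\}.
\end{equation*}
The set $\Gamma_{\sigma}$ is invariant under the flow, but it may be empty.

\begin{definition}
An invariant set $\Gamma$ is \emph{stable} if
$\mathrm{dist}(u_{n},\Gamma)\rightarrow0$ implies
$\mathrm{dist}(\gamma_{t_{n}}u_{n},\Gamma)\rightarrow0$ for every sequence of
times $t_{n}$.
\end{definition}

We use the word soliton in the sense of \cite{BF14}.

\begin{definition}
\label{sol}If $\Gamma_{\sigma}$ is stable and compact up to translations, its
elements are called \emph{hylomorphic solitons}.
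\end{definition}

The flow will play no role until section \ref{dyn}.

\section{Abstract results\label{AR}}

\subsection{The functional framework}

We consider $C^{1}$ functionals $C$ and
\begin{equation*}
E(u)=\tfrac{1}{2}\Vert u\Vert^{2}+K(u)
\end{equation*}
on $X$. Each of $\Vert u\Vert^{2}$, $K(u)$, $C(u)$ is the integral of a density
in $L^{1}(\mathbb{R}^{N})$, and the first density is nonnegative and quadratic
in $u$. A subscript $\Omega$ means that the density is integrated over $\Omega$
only. The lattice is given by an invertible matrix $A$. We write
\begin{equation*}
T_{z}u(x)=u(x+Az)\quad(z\in\mathbb{Z}^{N}),\qquad Q=A[0,1)^{N},
\end{equation*}
so that the cells $Q+Az$ partition $\mathbb{R}^{N}$. The hypotheses are the
following.

\begin{itemize}
\item (E-0) \textbf{(behavior at zero)} The densities vanish for $u=0$, and $K$
is of higher order: $K(u)=o(\Vert u\Vert^{2})$ as $\Vert u\Vert\rightarrow0$,
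and $K_{Q}(u)=o(\Vert u\Vert_{Q}^{2})$ as $\Vert u\Vert_{Q}\rightarrow0$.

\item (E-1) \textbf{(lattice invariance)} $T_{z}$ acts on $X$, and
$G_{\Omega}(T_{z}u)=G_{\Omega+Az}(u)$ for $G=\Vert\cdot\Vert^{2},K,C$.

\item (E-2) \textbf{(coercivity)} A sequence along which $E$ and $C$ are
bounded is bounded in $X$.

\item (E-3) \textbf{(local compactness)} For bounded $\Omega$, the functionals
$K_{\Omega}$ and $C_{\Omega}$ are sequentially weakly continuous.

\item (E-4) \textbf{(boundedness)} For every $M$ there is $c_{M}$ such that,
for all $\Omega$, all $v\in X$ and $\Vert u\Vert\leq M$,
\begin{equation*}
|K_{\Omega}^{\prime}(u)v|+|C_{\Omega}^{\prime}(u)v|\leq c_{M}\Vert v\Vert_{\Omega}.
\end{equation*}
\end{itemize}

These are the hypotheses of \cite[section 3.1]{BF10}. We have spelled out
(E-0), (E-1) and (E-4) in the localized form in which they are used there (in
the proofs of Proposition 8, Lemma 10 and Lemma 11 respectively). No sign is
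assumed for $E$, $C$ or their densities.

\subsection{The main theorems}

Let $\Lambda(u)=E(u)/|C(u)|$, with $\Lambda(u)=+\infty$ when $C(u)=0$, and put
\begin{align*}
\Lambda^{\ast}&=\inf_{X}\Lambda,\\
\Lambda_{\sigma}&=\lim_{\varepsilon\rightarrow0}\ \inf\{\Lambda(u):\sigma-\varepsilon\leq|C(u)|\leq\sigma+\varepsilon\},\\
e_{0}&=\lim_{\varepsilon\rightarrow0}\ \inf\left\{\frac{E_{Q}(u)}{|C_{Q}(u)|}:\Vert u\Vert_{Q}\leq\varepsilon,\ C_{Q}(u)\neq0\right\}\leq+\infty.
\end{align*}
The next two statements are Theorems 6 and 7 of \cite{BF10}.

\begin{theorem}
\label{main}Let (E-0)--(E-4) hold, and let $0<\Lambda^{\ast}<e_{0}$. Then
$\Gamma_{\bar{\sigma}}\neq\varnothing$ for some $\bar{\sigma}>0$ with the
following properties:

\begin{itemize}
\item[(i)] $\mathrm{dist}(u_{n},\Gamma_{\bar{\sigma}})\rightarrow0$ whenever
$|C(u_{n})|\rightarrow\bar{\sigma}$ and
$\Lambda(u_{n})\rightarrow\Lambda_{\bar{\sigma}}$;

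\item[(ii)] $\Gamma_{\bar{\sigma}}=\{u(\cdot-x_{0}):u\in\mathcal{K},\ x_{0}\in F\}$,
where $\mathcal{K}\subset X$ is compact and $F\subset\mathbb{R}^{N}$ is closed
and lattice invariant;\footnote{In \cite{BF10} this invariance is written
$F=j+F$, $j\in\mathbb{Z}^{N}$, where $j$ must be understood to act by
$x\mapsto x+Aj$. We obtain $F=A\mathbb{Z}^{N}$.}

\item[(iii)] for each $u\in\Gamma_{\bar{\sigma}}$ there is
$\omega\in\mathbb{R}$ such that $E^{\prime}(u)=\omega C^{\prime}(u)$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{large}Suppose in addition that a group $R_{\theta}$,
$\theta\in\mathbb{R}^{+}$, acts on $X$ in such a way that, when $C(u)\neq0$,
$E(R_{\theta}u)$ and $|C(R_{\theta}u)|$ increase with $\theta$ and
$\Lambda(R_{\theta}u)$ decreases. Then every sufficiently large $\bar{\sigma}$
satisfies the conclusions of Theorem \ref{main}.
\end{theorem}

As in the proof in \cite{BF10}, the action is understood to be continuous in
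$\theta$, and monotonicity is meant in the strict sense.

\subsection{Proof of the main theorems}

The hypotheses of Theorem \ref{main} are in force from now on. The first two
lemmas are preparatory.

\begin{lemma}
\label{split}\textbf{(Splitting)} If $w_{n}\rightharpoonup0$, $u\in X$ and $G$
is one of $\Vert\cdot\Vert^{2},K,E,C$, then
\begin{equation*}
G(u+w_{n})=G(u)+G(w_{n})+o(1).
\end{equation*}
\end{lemma}

\textbf{Proof.} This is clear for $\Vert\cdot\Vert^{2}$, so it is enough to
treat $G=K$ and $G=C$. Let $B$ be a ball and consider
\begin{equation*}
\left[G_{\Omega}(u+w_{n})-G_{\Omega}(w_{n})\right]-\left[G_{\Omega}(u)-G_{\Omega}(0)\right].
\end{equation*}
For $\Omega=B$ this tends to $0$ by (E-3). For $\Omega=B^{c}$, (E-4) bounds
each bracket by $c_{M}\Vert u\Vert_{B^{c}}$, where
$M=\Vert u\Vert+\sup\Vert w_{n}\Vert$. This bound is arbitrarily small when $B$
is large. $\square$

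\begin{lemma}
\label{pos}\textbf{(The energy controls the norm)}

\begin{itemize}
\item[(a)] If $E(u_{n})$ is bounded, so is $\Vert u_{n}\Vert$.

\item[(b)] If $E(u_{n})\rightarrow0$, then $\Vert u_{n}\Vert\rightarrow0$.

\item[(c)] $E(u)>0$ for $u\neq0$.
\end{itemize}
\end{lemma}

\textbf{Proof.} Since $\Lambda^{\ast}|C|\leq|E|$, (a) follows from (E-2). In
particular the norm is bounded by some $r$ on the set $\{|E|<1\}$.

We have $T_{z}u\rightharpoonup0$ as $|z|\rightarrow\infty$, because
$|(T_{z}u,v)|\leq\Vert u\Vert_{B+Az}\Vert v\Vert+\Vert u\Vert\,\Vert v\Vert_{B^{c}}$
for every ball $B$. So, by Lemma \ref{split}, adding $k$ distant translates of
$u$ one at a time gives a field whose energy and squared norm are as close as
we wish to $kE(u)$ and $k\Vert u\Vert^{2}$. Therefore
\begin{equation*}
|E(u)|<1/k\ \Longrightarrow\ \Vert u\Vert^{2}\leq r^{2}/k.
\end{equation*}
This proves (b), and shows that $E$ vanishes only at $0$. If $u\neq0$, then
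$E(tu)$ is positive for small $t>0$ by (E-0), hence for all $t>0$ by
continuity. $\square$

\bigskip

Now we introduce the minimization problem on which the proof rests:
\begin{equation}
m(\lambda)=\inf\{E(u):\Lambda(u)\leq\lambda\}\qquad(\inf\varnothing=+\infty).
\label{m}
\end{equation}

\begin{lemma}
\label{comp}\textbf{(Compactness)} Let $0<\lambda<e_{0}$, $a\in\mathbb{R}$, and
suppose that
\begin{equation*}
\limsup\Lambda(u_{n})\leq\lambda,\qquad E(u_{n})\rightarrow a\leq m(\lambda).
\end{equation*}
Then, after lattice translations, a subsequence of $u_{n}$ converges strongly
to some $u$ with $\Lambda(u)\leq\lambda$ and $E(u)=a=m(\lambda)$.
\end{lemma}

\textbf{Proof.} \textit{Step 1: a nonzero weak limit.} Fix
$\mu\in(\lambda,e_{0})$. For large $n$,
\begin{equation*}
\sum_{z}E_{Q}(T_{z}u_{n})=E(u_{n})<\mu|C(u_{n})|\leq\sum_{z}\mu|C_{Q}(T_{z}u_{n})|.
\end{equation*}
So, replacing $u_{n}$ by a translate, we have
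\begin{equation}
E_{Q}(u_{n})=\tfrac{1}{2}\Vert u_{n}\Vert_{Q}^{2}+K_{Q}(u_{n})<\mu|C_{Q}(u_{n})|.
\label{cell}
\end{equation}
By Lemma \ref{pos}(a), $u_{n}\rightharpoonup u$ along a subsequence. If $u=0$,
then (\ref{cell}) and (E-3) give $\Vert u_{n}\Vert_{Q}\rightarrow0$. But
$E_{Q}(v)\geq\mu|C_{Q}(v)|$ when $\Vert v\Vert_{Q}$ is small, by the definition
of $e_{0}$ (or by (E-0), if $C_{Q}(v)=0$). This contradicts (\ref{cell}). Thus
$u\neq0$, and $E(u)>0$.

\textit{Step 2: strong convergence.} Put $w_{n}=u_{n}-u$. By Lemma \ref{split},
\begin{equation}
0\leq E(w_{n})\rightarrow a-E(u)<m(\lambda).  \label{rest}
\end{equation}
By the definition of $m(\lambda)$, this forces
$E(w_{n})\geq\lambda|C(w_{n})|$ for large $n$. On the other hand
$E(u_{n})\leq\lambda|C(u_{n})|+o(1)$, since $C(u_{n})$ is bounded by (E-4).
Subtracting, and using Lemma \ref{split}, we find
\begin{equation*}
0<E(u)\leq\lambda\left(|C(u_{n})|-|C(w_{n})|\right)+o(1)\leq\lambda|C(u)|+o(1).
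\end{equation*}
Hence $\Lambda(u)\leq\lambda$, and so $E(u)\geq m(\lambda)\geq a$. Now
(\ref{rest}) gives $E(u)=a=m(\lambda)$ and $E(w_{n})\rightarrow0$. By Lemma
\ref{pos}(b), $w_{n}\rightarrow0$. $\square$

\bigskip

\textbf{Proof of Theorem \ref{main}.} Take any
$\lambda\in(\Lambda^{\ast},e_{0})$, so that $m=m(\lambda)$ is finite. Lemma
\ref{comp}, applied to a minimizing sequence of (\ref{m}), gives a minimizer
$u_{\lambda}$. Set
\begin{equation*}
\bar{\sigma}=|C(u_{\lambda})|>0,\qquad\text{so that}\quad m/\bar{\sigma}\leq\lambda.
\end{equation*}
A field in $\mathfrak{M}_{\bar{\sigma}}$ with $E<m$ would have
$\Lambda<\lambda$, contrary to (\ref{m}). Hence
\begin{equation*}
u_{\lambda}\in\Gamma_{\bar{\sigma}}=\{u:|C(u)|=\bar{\sigma},\ E(u)=m\},
\end{equation*}
and Lemma \ref{comp} yields:

\begin{itemize}
\item[$(\ast)$] if $|C(u_{n})|\rightarrow\bar{\sigma}$ and
$E(u_{n})\rightarrow a\leq m$, then, after lattice translations, a subsequence
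of $u_{n}$ converges to a point of $\Gamma_{\bar{\sigma}}$.
\end{itemize}

(i) Here
$E(u_{n})\rightarrow\bar{\sigma}\Lambda_{\bar{\sigma}}\leq\bar{\sigma}\Lambda(u_{\lambda})=m$,
so $(\ast)$ applies to every subsequence. The claim follows, since the $T_{z}$
are isometries which preserve $\Gamma_{\bar{\sigma}}$.

(ii) Take $F=A\mathbb{Z}^{N}$ and the closed set
\begin{equation*}
\mathcal{K}=\{u\in\Gamma_{\bar{\sigma}}:\Vert u\Vert_{Q}\geq\Vert T_{z}u\Vert_{Q}\text{ for all }z\}.
\end{equation*}
As $\sum_{z}\Vert T_{z}u\Vert_{Q}^{2}=\Vert u\Vert^{2}$, every element of
$\Gamma_{\bar{\sigma}}$ has a translate in $\mathcal{K}$, and
$\Vert u\Vert_{Q}>0$ on $\mathcal{K}$. To prove compactness, let
$u_{n}\in\mathcal{K}$. By $(\ast)$ we may assume that
$T_{z_{n}}u_{n}\rightarrow u\in\mathcal{K}$. Then
\begin{equation*}
\Vert T_{-z_{n}}u\Vert_{Q}+o(1)=\Vert u_{n}\Vert_{Q}\geq\Vert T_{z_{n}}u_{n}\Vert_{Q}\rightarrow\Vert u\Vert_{Q}>0.
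\end{equation*}
So $z_{n}$ is bounded. Along a subsequence it is constant, and $u_{n}$
converges.

(iii) If $E^{\prime}(u)$ is not a multiple of $C^{\prime}(u)$, there is $v$
with $C^{\prime}(u)v=0$ and $E^{\prime}(u)v<0$. Both $E$ and $\Lambda$ then
have negative derivative at $u$ in the direction $v$. Thus $E(u+tv)<m$ and
$\Lambda(u+tv)<\lambda$ for small $t>0$, contrary to (\ref{m}). $\square$

\begin{remark}
\label{zero}The inequality $\Lambda^{\ast}>0$ was needed only for Lemma
\ref{pos}(a). So, as in \cite[Remark 13]{BF10}, one may assume instead that
$E(u)\rightarrow\infty$ as $\Vert u\Vert\rightarrow\infty$.
\end{remark}

\textbf{Proof of Theorem \ref{large}.} Let $\lambda\in(\Lambda^{\ast},e_{0})$.
We have $\Lambda(u_{\lambda})=\lambda$, for otherwise $R_{\theta}u_{\lambda}$,
with $\theta$ slightly less than $1$, would be admissible in (\ref{m}) and have
smaller energy. So the charge found above is
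$\bar{\sigma}=m(\lambda)/\lambda$. By the intermediate value theorem, it
suffices to show that the nonincreasing function $m$ is continuous on
$(\Lambda^{\ast},e_{0})$ and tends to $+\infty$ at $\Lambda^{\ast}$.

For $\theta>1$ we have $\Lambda(R_{\theta}u_{\lambda})<\lambda$, hence
$m(\lambda-)\leq E(R_{\theta}u_{\lambda})$. Letting $\theta\downarrow1$ gives
$m(\lambda-)=m(\lambda)$.

Next let $\lambda_{n}\downarrow\lambda\in[\Lambda^{\ast},e_{0})$. Then
$E(u_{\lambda_{n}})\rightarrow m(\lambda+)\leq m(\lambda)$. Equality holds by
Lemma \ref{comp} if $m(\lambda+)$ is finite, and trivially otherwise. Finally
$m(\Lambda^{\ast})=+\infty$, because $R_{\theta}$ lowers every finite value of
$\Lambda$, so that $\Lambda^{\ast}$ is not attained. $\square$

\subsection{Consequences for the dynamics\label{dyn}}

\begin{corollary}
Let $\bar{\sigma}$ be any of the charges constructed above, and let
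$\gamma_{t}$ be a flow on $X$ which conserves $E$ and $C$. Then the elements of
$\Gamma_{\bar{\sigma}}$ are hylomorphic solitons in the sense of Definition
\ref{sol}.
\end{corollary}

\textbf{Proof.} Only stability remains, and we argue as in \cite{CL}. The set
$\Gamma_{\bar{\sigma}}$ is bounded, and $E$, $C$ are Lipschitz on bounded sets
by (E-4). So $\mathrm{dist}(u_{n},\Gamma_{\bar{\sigma}})\rightarrow0$ implies
$E(u_{n})\rightarrow m$ and $|C(u_{n})|\rightarrow\bar{\sigma}$. The same
limits hold for $\gamma_{t_{n}}u_{n}$, and $(\ast)$, applied to its
subsequences, gives
$\mathrm{dist}(\gamma_{t_{n}}u_{n},\Gamma_{\bar{\sigma}})\rightarrow0$.
$\square$

\section{The nonlinear Schr\"{o}dinger and Klein-Gordon equations\label{EQ}}

In \cite[sections 4 and 5]{BF10}, Theorem \ref{main} and Remark \ref{zero} are
applied to
\begin{equation*}
i\partial_{t}\psi=-\tfrac{1}{2}\Delta\psi+V(x)\psi+\tfrac{1}{2}W^{\prime}(\psi)
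\qquad\text{and}\qquad
\partial_{t}^{2}\psi-\Delta\psi+W^{\prime}(x,\psi)=0,
\end{equation*}
with coefficients periodic in $x$. Our proof does not affect the verification
of the hypotheses, which we do not repeat. It does add some information on the
solitons obtained. If $\Lambda(u_{\lambda})<\lambda$, then $u_{\lambda}$ is a
free local minimum of $E$. Hence
\begin{equation*}
\Lambda(u_{\lambda})=\lambda\qquad\text{or}\qquad E^{\prime}(u_{\lambda})=0.
\end{equation*}
For the Klein-Gordon equation the states are the pairs
$u=(\psi,\hat{\psi})\in H^{1}\times L^{2}$, and
\begin{equation*}
E(u)=\int\left(\tfrac{1}{2}|\hat{\psi}|^{2}+\tfrac{1}{2}|\nabla\psi|^{2}+W(x,\psi)\right)dx,\qquad
C(u)=-\mathrm{Re}\int i\hat{\psi}\overline{\psi}\,dx.
\end{equation*}
Here $E^{\prime}(u)=0$ implies $\hat{\psi}=0$ and so $C(u)=0$, which excludes
the second alternative. Thus, whenever Theorem \ref{main} or Remark \ref{zero}
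applies to this equation, every number in $(\Lambda^{\ast},e_{0})$ is the
energy/charge ratio of a hylomorphic soliton.

\begin{thebibliography}{99}

\bibitem{BM} \textsc{Bellazzini J., Majer P.}, \emph{An alternative variational
approach to constrained critical points for nonlinear Schr\"{o}dinger equations
with combined nonlinearities}, arXiv:2610.37814.

\bibitem{BF10} \textsc{Benci V., Fortunato D.}, \emph{Hylomorphic solitons on
lattices}, arXiv:1003.1616.

\bibitem{BF11a} \textsc{Benci V., Fortunato D.}, \emph{On the existence of
stable charged Q-balls}, arXiv:1011.5044.

\bibitem{BF11b} \textsc{Benci V., Fortunato D.}, \emph{An abstract theorem on
the existence of hylomorphic solitons}, arXiv:1103.1131.

\bibitem{BF12} \textsc{Benci V., Fortunato D.}, \emph{A minimization method and
applications to the study of solitons}, Nonlinear Anal. \textbf{75} (2012);
arXiv:1111.1888.

\bibitem{BF14} \textsc{Benci V., Fortunato D.}, \emph{Hylomorphic solitons and
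charged Q-balls: existence and stability}, Chaos Solitons Fractals \textbf{58}
(2014); arXiv:1212.3236.

\bibitem{BL83} \textsc{Brezis H., Lieb E.H.}, \emph{A relation between
pointwise convergence of functions and convergence of functionals}, Proc. Amer.
Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BL84} \textsc{Brezis H., Lieb E.H.}, \emph{Minimum action solutions of
some vector field equations}, Comm. Math. Phys. \textbf{96} (1984), 97--113.

\bibitem{CL} \textsc{Cazenave T., Lions P.L.}, \emph{Orbital stability of
standing waves for some nonlinear Schr\"{o}dinger equations}, Comm. Math. Phys.
\textbf{85} (1982), 549--561.

\bibitem{Coleman} \textsc{Coleman S.}, \emph{Q-balls}, Nucl. Phys. B
\textbf{262} (1985), 263--283.

\bibitem{JL} \textsc{Jeanjean L., Lu S.-S.}, \emph{On global minimizers for a
mass constrained problem}, arXiv:2108.04142.

\bibitem{TVZ} \textsc{Tao T., Visan M., Zhang X.}, \emph{Minimal-mass blowup
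solutions of the mass-critical NLS}, arXiv:math/0609690.

\end{thebibliography}

\end{document}
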